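\documentclass[12pt,reqno,oneside]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\prop}{prop}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\des}{des}
\newcommand{\C}{\mathcal C}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}

\begin{document}
\title[Total positivity and Cayley's formula]{Total positivity of a refinement of Cayley's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P_{n,k}(a,b)$ count forests of $k$ rooted trees on $n$ labeled vertices by descents and ascents, so that
\[\sum_k P_{n,k}(a,b)c^k=c\prod_{i=1}^{n-1}(ia+(n-i)b+c).\]
We prove that the matrix $(P_{n,k}(a,b))$ is totally positive for all $a,b\ge0$. In fact every minor is a polynomial in $a$ and $b-a$ with nonnegative coefficients. This is one case of a theorem in which the numbers $ia+jb$ are replaced by an increasing array, and forests by a two-sided generalization of parking functions.

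Sokal conjectured that the minors have nonnegative coefficients as polynomials in $a$ and $b$. We prove this stronger statement only in part, but we prove its analogue for doubly rooted trees in full.
\end{abstract}

\maketitle

\section{Introduction}

By Cayley's formula \cite{cayley}, the set $[n]=\{1,\dots,n\}$ carries $(n+1)^{n-1}$ forests of rooted trees. Gessel and Seo \cite{gs} studied the refinement
\begin{equation}\label{e-P}
P_n(a,b,c)=c\prod_{i=1}^{n-1}(ia+(n-i)b+c)=\sum_k P_{n,k}(a,b)\,c^k
\end{equation}
of this number, where $P_0=1$. They showed that $P_{n,k}(a,b)$ is the sum of $a^{n-\prop F}b^{\prop F-k}$ over forests $F$ of $k$ trees on $[n]$. Here $\prop F$ is the number of \emph{proper} vertices, those that have no smaller descendant. They also showed that the same polynomials count several other kinds of trees, and that they evaluate hook length sums such as Postnikov's. By a theorem of E\u gecio\u glu and Remmel \cite{er} (see \cite[Theorem 9.1]{gs}), $P_{n,k}(a,b)$ is also the sum of $a^{\des F}b^{\asc F}$ over the same forests. An edge is a \emph{descent} if the parent is the larger vertex and an \emph{ascent} otherwise.

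This paper is about the minors of the matrix $P(a,b)=(P_{n,k}(a,b))_{n,k\ge0}$. Rows and columns 1 to 3 are
\[
\begin{pmatrix}
1&0&0\\ a+b&1&0\\ (2a+b)(a+2b)&3(a+b)&1
\end{pmatrix},
\]
and the lower left $2\times 2$ minor of this block is $a^2+ab+b^2$. We prove that \emph{every minor of $P(a,b)$ is a polynomial in $a$ and $b-a$ with nonnegative coefficients}. It follows that for real $a$ and $b$ the matrix is totally positive if and only if $a,b\ge0$. The proof applies when the linear forms $ia+jb$ are replaced by any increasing array of nonnegative real numbers that vanishes at the origin, and to many arrays of polynomials.

The problem comes from Sokal \cite[Conjecture 6.1]{sokal}. He conjectured that the minors of $P(a,b)$ have nonnegative coefficients as polynomials in $a$ and $b$, and he made similar conjectures for the Hankel matrices of the sequences $P_n(a,b,c)$ and $P_{n+1,1}(a,b)$. For $a=0$ and $b=1$ the entries of $P(a,b)$ are the unsigned Stirling numbers of the first kind, whose total positivity is classical \cite{brenti}. The case $a=b$ is due to Sokal \cite{sokal}, and Gilmore \cite{gilmore} gave another proof and a $q$-analogue. Sokal's method does not extend to $0<a<b$. It would require $(b-a)/(be^{-bs}-ae^{-as})$ to generate a P\'olya frequency sequence, which is impossible because this function has nonreal poles \cite{aesw}.

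Zhu \cite{zhu} recently proved the two Hankel statements for each fixed $a,b\ge0$. Together with our theorem, this establishes all three parts of Sokal's conjecture for every fixed $a,b\ge0$.

We do not prove the conjecture as stated, with $a$ and $b$ independent indeterminates, and we add nothing on the Hankel matrices. For $P(a,b)$ we prove that the first three and the last three coefficients of every minor are nonnegative, and that all coefficients are nonnegative when the rows omitted from the minor are far enough apart. If each tree is given a second root, then the full coefficientwise statement is true. The step from $a$ and $b-a$ to $a$ and $b$ is analogous to the step from Ehrhart positivity to magic positivity, which is related to parking functions in \cite{afm}.

\medskip

Section 2 gives background on total positivity, and Section 3 contains the lemma on determinants of power series on which most of the paper rests. In Section 4 we attach a matrix to an array and interpret it in terms of two-sided parking functions. The main theorem is proved in Section 5 and applied to forests, hook lengths, and acyclic digraphs in Section 6. Section 7 contains the results with independent $a$ and $b$, and Section 8 treats doubly rooted trees.

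\section{Total positivity}

Throughout, $R$ is a polynomial ring over $\R$, possibly $\R$ itself, and $p\ge q$ means that $p-q$ has nonnegative coefficients. A matrix over $R$ is \emph{totally positive} if all of its minors are $\ge0$. Rows and columns are indexed by $\N=\{0,1,\dots\}$. We write $A_{I,J}$ for the submatrix of $A$ with rows $I$ and columns $J$.

\begin{lemma}\label{l-inverse}
Let $A$ and $B$ be lower unitriangular matrices such that $\sum_m(-1)^{n-m}A_{n,m}B_{m,k}=\delta_{n,k}$. Let $I$ and $J$ be subsets of $\{0,\dots,N\}$ of the same size, with complements $I'$ and $J'$. Then $\det B_{I,J}=\det A_{J',I'}$. In particular, $B$ is totally positive if and only if $A$ is.
\end{lemma}

\begin{proof}
We have $B_{n,k}=(-1)^{n-k}(A^{-1})_{n,k}$. These signs cancel the signs in Jacobi's formula for the minors of an inverse matrix.
\end{proof}

For $f_1,\dots,f_r\in R[[z]]$ we write
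\[f_1\wedge\dots\wedge f_r=\det\bigl(f_j(z_i)\bigr)_{1\le i,j\le r}.\]
This is an alternating power series in $z_1,\dots,z_r$, in which the coefficient of $z_1^{n_1}\cdots z_r^{n_r}$ is $\det([z^{n_i}]f_j)$. An alternating series is \emph{positive} if its coefficients with $n_1<\dots<n_r$ are $\ge0$. Thus a matrix whose columns have ordinary generating functions $f_0,f_1,\dots$ is totally positive if and only if $f_{k_1}\wedge\dots\wedge f_{k_r}$ is positive whenever $k_1<\dots<k_r$.

We use two linear operations on alternating series. For $\varphi\in R[[z]]$, let $\varphi\cdot V=\varphi(z_1)\cdots\varphi(z_r)V$, so that
\[\varphi\cdot(f_1\wedge\dots\wedge f_r)=\varphi f_1\wedge\dots\wedge\varphi f_r.\]
The series $1\wedge V$ is $\sum_{i=1}^{r+1}(-1)^{i-1}V(z_1,\dots,\widehat{z_i},\dots,z_{r+1})$. When $V=f_1\wedge\dots\wedge f_r$, this is the expansion of $1\wedge f_1\wedge\dots\wedge f_r$ along its first column.

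\section{Cones of alternating series}\label{s-cones}

The column generating functions that we need are built from the fractions
\[\psi(p,q)=\frac{1-pz}{1-qz}=1+\frac{(q-p)z}{1-qz},\qquad 0\le p\le q.\]
These have nonnegative coefficients, but multiplication by them does not preserve positivity. For example, the coefficient of $z_1z_2^2$ in $\psi(p,q)\cdot(1\wedge z)$ is $-p(q-p)$. We will see that it does preserve a smaller cone.

Let $t=(t_1,\dots,t_{r-1})$, where each $t_l\ge0$, and put $\eta_j=\prod_{l<j}(1-t_lz)^{-1}$. The \emph{basic series} for $t$ are
\[z^{n_1}\eta_1\wedge\dots\wedge z^{n_r}\eta_r,\qquad 0\le n_1<\dots<n_r.\]
The part of lowest degree of this series is $z^{n_1}\wedge\dots\wedge z^{n_r}$. So every alternating series in $r$ variables is uniquely a possibly infinite linear combination of basic series. Let $\C(t)$ be the set of those in which all coefficients are $\ge0$. This set is closed under convergent sums. Hence, to show that one of our operations maps $\C(t)$ into another such cone, it is enough to consider basic series. The cone $\C(0,\dots,0)$ consists of the positive series.

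Up to a common factor, the basic series are the refined symmetric Grothendieck polynomials (see \cite{ggl,hjkss}). The next lemma may be viewed as a Pieri rule for them, and it is close in spirit to the positive specializations studied by Yeliussizov \cite{yel}. We give a direct proof.

\begin{lemma}\label{l-main}
Suppose that $0\le p\le q$ and that $p\le t_l$ for all $l$. If $V\in\C(t)$ then $\psi(p,q)\cdot V\in\C(t)$.
\end{lemma}

\begin{proof}
Let $\psi=\psi(p,q)$ and $\chi=1/(1-qz)$. A \emph{configuration} consists of integers $0\le n_1\le\dots\le n_r$ and symbols $m_1,\dots,m_r\in\{1,\psi,\chi\}$ such that
\begin{enumerate}
\item[(i)] the indices $j$ with $m_j=1$ form an initial segment of $[r]$, and
\item[(ii)] if $n_j=n_{j+1}$ then $m_j=\chi$.
\end{enumerate}
Its \emph{value} is $z^{n_1}m_1\eta_1\wedge\dots\wedge z^{n_r}m_r\eta_r$. Its \emph{rank} is $\sum_jn_j$ plus the number of $j$ with $m_j=1$. It is \emph{finished} if every $m_j$ is 1, and in that case its value is a basic series by (ii). Multiplying a basic series by $\psi$ gives the value of a configuration. So it suffices to show that the value of every configuration is in $\C(t)$.

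We claim that the value of an unfinished configuration is a combination, with coefficients $\ge0$, of the values of at most two configurations whose rank is larger by one.

Suppose first that $n_1<\dots<n_r$. Let $j$ be the least index with $m_j\ne1$. We expand $m_j$ by
\[\psi=1+(q-p)z\chi\qquad\text{or}\qquad\chi=1+qz\chi.\]
In the first term $m_j$ has become 1. In the second, $m_j$ has become $\chi$ and $n_j$ has increased by one. Both terms are configurations.

Otherwise, let $j$ be the greatest index with $n_j=n_{j+1}$. Then $m_j=\chi$ by (ii), and $m_{j+1}\ne1$ by (i). So $m_{j+1}=(1-ez)\chi$, where $e$ is $p$ or $0$. The $j$th factor is $f=z^{n_j}\chi\eta_j$, and the next factor is
\[\frac{1-ez}{1-t_jz}\,f=f+(t_j-e)\,z^{n_{j+1}+1}\chi\eta_{j+1}.\]
The summand $f$ contributes nothing to the determinant. The value is therefore $t_j-e\ge0$ times the value obtained by increasing $n_{j+1}$ by one and changing $m_{j+1}$ to $\chi$. By the choice of $j$ the exponents are still weakly increasing, and (i) and (ii) still hold. This proves the claim.

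Now apply the claim $N$ times, each time to all unfinished configurations. We obtain a nonnegative combination of basic series, together with values of configurations of rank at least $N$. These values contain no monomial of degree less than $N-r$. Letting $N\to\infty$ completes the proof.
\end{proof}

\begin{lemma}\label{l-chain}
Suppose that
\[f_1=z^{d_0}\varphi_0\qquad\text{and}\qquad f_{j+1}=\frac{z^{d_j}\varphi_j}{1-t_jz}\,f_j\quad(1\le j<r),\]
where $d_0\ge0$ and $d_j\ge1$ for $j\ge1$. Suppose also that each $\varphi_j$ is a product of factors $\psi(p,q)$ with $0\le p\le q$ and $p\le t_l$ for all $l>j$. Then $f_1\wedge\dots\wedge f_r\in\C(t)$.
\end{lemma}

\begin{proof}
Multiplication by $z$ takes basic series to basic series. By this and Lemma \ref{l-main}, multiplication by $f_1$ preserves $\C(t)$, so we may assume that $f_1=1$. This settles the case $r=1$.

For $r>1$, write $f_j=z\tilde f_j/(1-t_1z)$ for $j\ge2$. By induction, $\tilde f_2\wedge\dots\wedge\tilde f_r\in\C(t_2,\dots,t_{r-1})$. The operation
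\[V\mapsto 1\wedge\Bigl(\frac z{1-t_1z}\cdot V\Bigr)\]
takes this series to $f_1\wedge\dots\wedge f_r$, and it takes basic series for $(t_2,\dots,t_{r-1})$ to basic series for $t$.
\end{proof}

\begin{cor}\label{c-positive}
Every series in $\C(t)$ is positive.
\end{cor}

\begin{proof}
A basic series for $t$ satisfies the hypotheses of Lemma \ref{l-chain} for the sequence $(0,\dots,0)$, with $\varphi_0=1$ and $\varphi_j=\psi(0,t_j)$.
\end{proof}

\section{Two-sided parking functions}

An \emph{array} is a family $w=(w_{i,j})_{i,j\ge0}$ of elements of $R$ with $w_{0,0}=0$. Its $k$th \emph{antidiagonal} is the list $w_{0,k},w_{1,k-1},\dots,w_{k,0}$. Let
\[S_{n,k}=h_{n-k}(w_{0,k},\dots,w_{k,0}),\]
where $h_m$ is the complete symmetric function. Then $S=(S_{n,k})$ is lower unitriangular, and its columns have generating functions
\begin{equation}\label{e-fk}
f_k=\sum_nS_{n,k}z^n=\frac{z^k}{\prod_{i+j=k}(1-w_{i,j}z)}.
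\end{equation}
We define polynomials $F_n(c)=\sum_kF_{n,k}c^k$ by
\begin{equation}\label{e-F}
c^n=\sum_{k=0}^n(-1)^{n-k}S_{n,k}F_k(c).
\end{equation}
Lemma \ref{l-inverse} applies to the matrices $S$ and $F=(F_{n,k})$.

\begin{lemma}\label{l-linear}
If $w_{i,j}=ia+jb$ then $F_n(c)=P_n(a,b,c)$.
\end{lemma}

\begin{proof}
We may take $a$ and $b$ to be indeterminates. By \cite[Section 5]{gs},
\begin{equation}\label{e-H}
\sum_{n\ge0}P_n(a,b,c)\frac{x^n}{n!}=H^c,\qquad\text{where } H^{b-a}=1+(b-a)xH^b.
\end{equation}
Put $u=\log H$, so that $x=(e^{-au}-e^{-bu})/(b-a)$. For fixed $k$ let $y_i=-w_{i,k-i}$. The $y_i$ form an arithmetic progression with difference $b-a$, so the binomial theorem gives
\[\frac{x^k}{k!}=\sum_{i=0}^k\frac{e^{y_iu}}{\prod_{l\ne i}(y_i-y_l)}=\sum_{n\ge k}h_{n-k}(y_0,\dots,y_k)\frac{u^n}{n!}.\]
Substituting this in $e^{cu}=\sum_kP_k(a,b,c)x^k/k!$ gives \eqref{e-F}.
\end{proof}

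The polynomials $F_n(c)$ have a combinatorial meaning for every array. A \emph{threshold} is a subset $U$ of $\N^2$ that contains $(i+1,j)$ and $(i,j+1)$ whenever it contains $(i,j)$. Suppose that each $v\in[n]$ is assigned a threshold $U_v$, and that at first all vertices are inactive. A vertex $v$ may be activated if $(i,j)\in U_v$, where $i$ and $j$ are the numbers of active vertices smaller and larger than $v$. Activating one vertex never prevents the activation of another, so the final set of active vertices does not depend on the order of the steps. We call the assignment a \emph{two-sided parking function} if this set is all of $[n]$.

Give the threshold $\N^2$ weight $c$, and give every other nonempty threshold $U$ a weight $\tau_U\in R$. We assume that each point lies in only finitely many thresholds of nonzero weight, and we set
\[w_{i,j}=\sum_{U\ne\N^2,\ (i,j)\in U}\tau_U.\]
Every array arises in this way, from the thresholds $\{i\ge p,\ j\ge q\}$ with weights that may be negative. The weight of an assignment is the product of the weights of its thresholds.

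\begin{theorem}\label{t-parking}
The sum of the weights of the two-sided parking functions on $[n]$ is $F_n(c)$. Moreover, for every $s$,
\begin{equation}\label{e-s}
s^n=\sum_{k=0}^nh_{n-k}(s-c-w_{0,k},\dots,s-c-w_{k,0})\,F_k(c).
\end{equation}
\end{theorem}

\begin{proof}
Let $G_k$ be the sum of the weights of the two-sided parking functions on $[k]$. Fix $n$. We discard the thresholds that contain no point with $i+j<n$, since they do not contribute to $G_0,\dots,G_n$. We then give the empty threshold the weight that makes the total weight of all thresholds equal to $s$. The total weight of all assignments on $[n]$ is now $s^n$.

The final active set is $A$ if and only if the assignment restricts to a two-sided parking function on $A$, and no other vertex can be activated when $A$ is active. Suppose that $v\notin A$ has $i$ elements of $A$ below it and $j$ above it. Then the thresholds allowed for $v$ have total weight $s-c-w_{i,j}$. A set $A$ of size $k$ is determined by the numbers of other vertices in its $k+1$ gaps. Summing over $A$ therefore gives \eqref{e-s} with $G_k$ in place of $F_k(c)$. Taking $s=c$ and comparing with \eqref{e-F} shows that $G_k=F_k(c)$.
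\end{proof}

The thresholds $\{i+j\ge p\}$ give ordinary parking functions. For them the argument above is the one that Kung and Yan \cite{ky} use to relate parking functions to Gon\v carov polynomials. If instead we give weight $a$ to $\{i\ge p\}$ and weight $b$ to $\{j\ge p\}$ for each $p\ge1$, we obtain another interpretation of $P_n(a,b,c)$.

\section{The main theorem}

We first give a criterion in terms of the quotients of consecutive columns.

\begin{lemma}\label{l-criterion}
Suppose that there are elements $g_1,g_2,\ldots\ge0$ of $R$ such that for each $k\ge1$,
\[\frac{f_k}{f_{k-1}}=\frac{z}{1-g_kz}\prod\psi(p,q),\]
where the factors satisfy $0\le p\le q$ and $p\le g_l$ for all $l\ge k$. Then $S$ and $F$ are totally positive.
\end{lemma}

\begin{proof}
Given $k_1<\dots<k_r$, let $t_j=g_{k_{j+1}}$. Since $f_0=1$ and $1/(1-g_kz)=\psi(0,g_k)$, the series $f_{k_1},\dots,f_{k_r}$ satisfy the hypotheses of Lemma \ref{l-chain}. So $f_{k_1}\wedge\dots\wedge f_{k_r}$ lies in $\C(t)$, and it is positive by Corollary \ref{c-positive}. Thus $S$ is totally positive, and so is $F$ by Lemma \ref{l-inverse}.
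\end{proof}

An array is \emph{increasing} if $w_{i,j}\le w_{i+1,j}$ and $w_{i,j}\le w_{i,j+1}$ for all $i$ and $j$.

\begin{theorem}\label{t-main}
Let $w$ be an increasing array in which every antidiagonal has a greatest entry. Then $S$ and $F$ are totally positive. In particular, this holds for every increasing array of real numbers.
\end{theorem}

\begin{proof}
Let $g_k=w_{m,k-m}$ be a greatest entry of the $k$th antidiagonal. We match the entries of the previous antidiagonal with the remaining entries of this one:
\[\frac{f_k}{f_{k-1}}=\frac z{1-g_kz}\prod_{i=0}^{m-1}\psi(w_{i,k-1-i},w_{i,k-i})\prod_{i=m}^{k-1}\psi(w_{i,k-1-i},w_{i+1,k-1-i}).\]
Each factor $\psi(p,q)$ has $0\le p\le q\le g_k$. Since the array is increasing, $g_k\le g_{k+1}$. So Lemma \ref{l-criterion} applies.
\end{proof}

\section{Forests, hook lengths, and acyclic digraphs}

\begin{theorem}\label{t-forest}
Every minor of $P(a,b)$ is a polynomial in $a$ and $b-a$ with nonnegative integer coefficients. For real $a$ and $b$, the matrix $P(a,b)$ is totally positive if and only if $a\ge0$ and $b\ge0$.
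\end{theorem}

\begin{proof}
Let $R=\R[a,d]$ and $b=a+d$. The array $w_{i,j}=ia+jb=(i+j)a+jd$ is increasing, and $w_{0,k}$ is the greatest entry of its $k$th antidiagonal. The first statement follows from Theorem \ref{t-main} and Lemma \ref{l-linear}.

It follows that $P(a,b)$ is totally positive for real $b\ge a\ge0$, and hence for all $a,b\ge0$, since $P(a,b)=P(b,a)$. Conversely, if $a<0$ or $b<0$ then for large $n$ the polynomial \eqref{e-P} has a positive zero $c$. So it has a negative coefficient.
\end{proof}

Gessel and Seo decomposed $m$-ary trees and $m$-colored ordered forests into components, which play the role of the trees of a forest \cite[Sections 7 and 8]{gs}.

\begin{cor}
Let $u\ge0$ be real. Consider the class of forests, of $m$-ary trees with $m\ge2$, or of $m$-colored ordered forests. Form the matrix whose $(n,k)$ entry is the sum of $u^{\prop}$ over the members of the class on $[n]$ with $k$ components. This matrix is totally positive.
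\end{cor}

\begin{proof}
By \cite[Theorems 6.1, 7.3, and 8.3]{gs}, the entries are $u^kP_{n,k}(a,b)$, where $(a,b)$ is $(1,u)$, $(m,(m-1)u)$, or $(m,(m+1)u)$.
\end{proof}

The variables $a$ and $b-a$ are the natural ones for hook length formulas. Let $h(v)$ be the number of descendants of a vertex $v$, including $v$.

\begin{cor}
Form the matrix whose $(n,k)$ entry is
\[\sum\ \prod_{v\in[n]}\Bigl(1+\frac{\alpha}{h(v)}\Bigr),\]
where the sum is over all forests of $k$ trees on $[n]$. Every minor of this matrix is a polynomial in $\alpha$ with nonnegative coefficients.
\end{cor}

\begin{proof}
By \cite[Corollary 6.3]{gs}, the entry is $(1+\alpha)^kP_{n,k}(1,1+\alpha)$.
\end{proof}

Acyclic digraphs give an example with a nonlinear array. An edge $i\to j$ is an ascent if $i<j$ and a descent if $i>j$. The enumeration of acyclic digraphs by descents was studied by Archer, Gessel, Graves, and Liang \cite{aggl}.

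\begin{cor}
Let $A_{n,k}$ be the sum of $a^{\des D}b^{\asc D}$ over all acyclic digraphs $D$ on $[n]$ with $k$ sources. Every minor of $(A_{n,k})$ is a polynomial in $a$ and $b-a$ with nonnegative coefficients.
\end{cor}

\begin{proof}
The array $w_{i,j}=(1+b)^i(1+a)^j-1$ satisfies the hypotheses of Theorem \ref{t-main} over $\R[a,b-a]$, with greatest entries $w_{k,0}$. So it suffices to show that $A_n(c)=\sum_kA_{n,k}c^k$ equals $F_n(c)$.

For $n\ge1$ every acyclic digraph on $[n]$ has a sink. Hence the pairs $(D,B)$, where $B$ is a set of sinks of $D$ and the pair has sign $(-1)^{|B|}$, have total weight zero. Such a pair is obtained from an acyclic digraph on $[n]\setminus B$ by choosing the edges that enter each $v\in B$. If $[n]\setminus B$ has $i$ elements below $v$ and $j$ above it, these choices have total weight $c+w_{i,j}$. Thus
\[\sum_{k=0}^n(-1)^{n-k}h_{n-k}(c+w_{0,k},\dots,c+w_{k,0})A_k(c)=0.\]
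This is the recurrence \eqref{e-s} with $s=0$, and $A_0=F_0=1$.
\end{proof}

\section{Independent weights for ascents and descents}

We now turn to Sokal's conjecture itself, so $a$ and $b$ are independent indeterminates. The entries $ia+jb$ of an antidiagonal are then incomparable, and Theorem \ref{t-main} does not apply. There is little room to spare in the conjecture. By Lemma \ref{l-inverse}, the minor of $P(a,b)$ with rows $2,\dots,N$ and columns $1,\dots,N-1$ is
\[S_{N,1}=a^{N-1}+a^{N-2}b+\dots+b^{N-1}.\]

\begin{theorem}
In every minor of $P(a,b)$, the coefficient of $a^ib^j$ is nonnegative if $i\le2$ or $j\le2$.
\end{theorem}

\begin{proof}
By symmetry we may assume that $i\le2$. Consider the array $w_{i,j}=a_1+\dots+a_i+jb$, which reduces to $ia+jb$ when every $a_l$ equals $a$. A monomial of degree at most two in $a_1,a_2,\dots$ involves at most two of these variables. So it suffices to prove that $F$ is totally positive when all but two of them, say $a_m$ and $a_{m'}$ with $m<m'$, are zero.

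In that case $w_{k-1-j,j}=w_{k-j,j}$ unless $k-j$ is $m$ or $m'$. For $k<m$ we have $f_k/f_{k-1}=z/(1-kbz)$, and we take $g_k=kb$. For $k\ge m$ we take $g_k=(k-m)b+a_m$. Then
\[\frac{f_k}{f_{k-1}}=\frac z{1-g_kz}\,\psi\bigl((k-m)b,\,kb\bigr)\,\psi(p,\,p+a_{m'}),\]
where $p=(k-m')b+a_m$ and the last factor is omitted if $k<m'$. Both $(k-m)b$ and $p$ are at most $g_l$ for $l\ge k$, so Lemma \ref{l-criterion} applies.
\end{proof}

To obtain all the coefficients of some minors, we let the cone $\C(t)$ vary in the course of the proof. Let $R=\R[a,b]$ and
\[D_k=\prod_{i+j=k}\bigl(1-(ia+jb)z\bigr),\qquad D_{-1}=1.\]

\begin{lemma}\label{l-gap}
Let $k\ge-1$ and $m\ge1$. If $V$ is a positive series in at most $m+1$ variables, then $(D_k/D_{k+m})\cdot V$ is positive.
\end{lemma}

\begin{proof}
Let $r=m+1$ and $V_k=(D_k/D_{k+m})\cdot(1\wedge z\wedge\dots\wedge z^m)$. We prove by induction on $k$ that
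\begin{equation}\label{e-Vk}
V_k\in\C\bigl((k+1)b,\dots,(k+m)b\bigr).
\end{equation}

For $k=-1$, write $D_{m-1}=\prod_{l=1}^m(1-y_lz)$, where $y_l=(m-l)a+(l-1)b$. The polynomials $z^{j-1}\prod_{l\ge j}(1-y_lz)$, for $1\le j\le r$, are related to $1,z,\dots,z^m$ by a unitriangular matrix. So $V_{-1}$ is the wedge of the series $z^{j-1}/\prod_{l<j}(1-y_lz)$. Now Lemma \ref{l-chain} applies with $t_j=(j-1)b$ and $\varphi_j=\psi(t_j,y_j)$.

Let $k\ge0$, and put $t_l=(k+l-1)b$ for $1\le l\le r$. Let $\sigma$ be the substitution $z\mapsto z/(1-az)$, applied to every variable. We have
\[\sigma D_{l-1}=\frac{D_l}{(1-lbz)(1-az)^l}\qquad(l\ge0),\]
and $\sigma$ multiplies the Vandermonde determinant $1\wedge z\wedge\dots\wedge z^m$ by $\prod_i(1-az_i)^{-m}$. Therefore
\[V_k=\psi(t_1,t_r)\cdot\sigma V_{k-1}.\]
By induction $V_{k-1}\in\C(t_1,\dots,t_{r-1})$. So \eqref{e-Vk} follows from the next two facts.

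First, $\sigma$ preserves $\C(t_1,\dots,t_{r-1})$. In the image of a basic series, the first factor is $z^{n_1}\psi(0,a)^{n_1}$. The quotient of factor $j+1$ by factor $j$ is
\[\frac{z^d\,\psi(0,a)^{d-1}\,\psi(t_j,t_j+a)}{1-t_jz},\qquad d=n_{j+1}-n_j.\]
Since $t_1\le t_2\le\cdots$, Lemma \ref{l-chain} applies.

Second, multiplication by $\psi(t_1,t_r)$ takes $\C(t_1,\dots,t_{r-1})$ into $\C(t_2,\dots,t_r)$. Let $\eta'_j=\prod_{l=2}^j(1-t_lz)^{-1}$. The image of a basic series is $u_1\wedge\dots\wedge u_r$, where $u_j=z^{n_j}\psi(t_j,t_r)\eta_j'$. In particular $u_r=z^{n_r}\eta'_r$ and $u_{j+1}=z^{n_{j+1}}\eta'_j/(1-t_rz)$. So for $j<r$, with $d=n_{j+1}-n_j$,
\[u_j-(t_r-t_j)t_r^{d-1}u_{j+1}=\Bigl(z^{n_j}+(t_r-t_j)\sum_{i=1}^{d-1}t_r^{i-1}z^{n_j+i}\Bigr)\eta'_j.\]
We make these column operations for $j=1,\dots,r-1$ in turn and expand. The result is a nonnegative combination of basic series for $(t_2,\dots,t_r)$. This proves \eqref{e-Vk}.

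An alternating series is positive if and only if it is the Vandermonde determinant times a nonnegative combination of Schur polynomials \cite[Section 7.15]{ec2}. By \eqref{e-Vk} and Corollary \ref{c-positive}, the product $\prod_{i=1}^rD_k(z_i)/D_{k+m}(z_i)$ is such a combination. Setting some of the $z_i$ to zero gives the same conclusion in fewer variables. The lemma now follows from the nonnegativity of the Littlewood--Richardson coefficients.
\end{proof}

\begin{theorem}
Let $I\subseteq[N]$, and let $k_1<\dots<k_r$ be the elements of $[N]\setminus I$. Suppose that $k_{j+1}-k_j\ge r-j-1$ for $1\le j<r$. Then every minor of $P(a,b)$ with row set $I$ is a polynomial in $a$ and $b$ with nonnegative coefficients. In particular, this holds whenever $r\le3$.
\end{theorem}

\begin{proof}
The minor is zero unless its column set $J$ is contained in $[N]$, and it is then 1 if $r=0$. For $r\ge1$ we apply Lemma \ref{l-inverse} to $I\cup\{0\}$ and $J\cup\{0\}$. It remains to show that $f_{k_1}\wedge\dots\wedge f_{k_r}$ is positive, where $f_k=z^k/D_k$.

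Define $W_r=1$, a series in one variable, and
\[W_j=1\wedge\bigl((f_{k_{j+1}}/f_{k_j})\cdot W_{j+1}\bigr).\]
Suppose that $W_{j+1}$ is positive. It has $r-j$ variables, so by Lemma \ref{l-gap} the series in parentheses is positive. That series is also divisible by each of its variables, so $W_j$ is positive. Hence $W_1$ is positive. Finally, $f_{k_1}\wedge\dots\wedge f_{k_r}=f_{k_1}\cdot W_1$ is positive by Lemma \ref{l-main} with $p=0$ and $t=(0,\dots,0)$.
\end{proof}

Sokal's conjecture for $P(a,b)$ would follow if Theorem \ref{t-main} were true without the hypothesis on greatest entries. We do not know whether it is.

\section{Doubly rooted trees}

A \emph{doubly rooted tree} is a rooted tree with one marked vertex, which may be the root. Let $M_{n,k}$ count forests on $[n]$ that consist of $k$ doubly rooted trees and any number of unmarked rooted trees. Descents have weight $a$, ascents have weight $b$, and unmarked trees have weight $c$. Thus $M_{n,0}=P_n(a,b,c)$, and for $c=0$ the matrix $(M_{n,k})$ is the analogue of $P(a,b)$ in which all trees are doubly rooted.

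\begin{theorem}
Every minor of $(M_{n,k})$ is a polynomial in $a$, $b$, and $c$ with nonnegative coefficients.
\end{theorem}

The proof is a variant of the production matrix method of \cite{psz,sokal}, with a different matrix at each step.

\begin{proof}
Let $H$ be as in \eqref{e-H}, and let $\theta=x\,d/dx$. The exponential generating function for rooted trees is $\log H$, and that for doubly rooted trees is $Y=\theta\log H$. So
\[\sum_nM_{n,k}\frac{x^n}{n!}=\frac{Y^k}{k!}H^c.\]
By \cite[Section 5]{gs}, $H'=H^{a+1}+bxH^aH'$, which says that $Y=xH^a(1+bY)$. Since $H$ is symmetric in $a$ and $b$, we get $H^a(1+bY)=H^b(1+aY)$. Logarithmic differentiation gives $\theta Y=Y(1+aY)(1+bY)$, and therefore
\begin{equation}\label{e-theta}
\theta(Y^mH^c)=\bigl(mY^m+(ma+mb+c)Y^{m+1}+mab\,Y^{m+2}\bigr)H^c.
\end{equation}

For $s\in\N$, let $B^{(s)}$ be the matrix with entries
\[B^{(s)}_{i,j}=j!\,[x^{s+j}]\,Y^{s+i}H^c.\]
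Then $B^{(0)}_{k,n}=k!\,M_{n,k}$, so it suffices to prove that $B^{(0)}$ is totally positive over $\R[a,b,c]$. Since $Y=x+\cdots$, column 0 of $B^{(s)}$ is $(1,0,0,\dots)$. For any series $G$ we have $j\,[x^{s+j}]G=[x^{s+j}](\theta-s)G$. So for $j\ge1$, \eqref{e-theta} gives
\[B^{(s)}_{i,j}=iB^{(s+1)}_{i-1,j-1}+\bigl((s+i)(a+b)+c\bigr)B^{(s+1)}_{i,j-1}+(s+i)ab\,B^{(s+1)}_{i+1,j-1}.\]
Thus deleting column 0 from $B^{(s)}$ leaves $T_sB^{(s+1)}$, where $T_s$ is the tridiagonal matrix with these three coefficients in row $i$.

We next show that $T_s$ is totally positive. Let $L$ and $U$ be the bidiagonal matrices with nonzero entries
\[L_{i,i-1}=i,\qquad L_{i,i}=(s+i)a,\qquad U_{i,i}=1,\qquad U_{i,i+1}=b.\]
These are totally positive, and so is $LU$ by the Cauchy--Binet formula. The matrix $T_s$ is obtained from $LU$ by adding $sb+c$ to each diagonal entry. Hence a principal minor of $T_s$ is a sum of principal minors of $LU$ multiplied by powers of $sb+c$. Every nonzero minor of a tridiagonal matrix is a product of principal minors and off-diagonal entries. So $T_s$ is totally positive.

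Finally, placing the column $(1,0,0,\dots)$ in front of a totally positive matrix preserves total positivity. It follows by induction on $N$, using the Cauchy--Binet formula, that for all $s$ the first $N$ columns of $B^{(s)}$ form a totally positive matrix.
\end{proof}

\end{document}
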